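\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf 1}
\newcommand{\pf}{\noindent{\sc Proof.} }
\newcommand{\fin}{\hfill$\square$\medskip}
\newcommand{\bio}{\noindent{\bf Biological interpretation.} }

\begin{document}

\title{\bf The logarithmic delay of Fisher-KPP fronts along a line with fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the road-field model of Berestycki, Roquejoffre and Rossi, with diffusivity $D$ on the road and $d$ in the field. For every $D>0$, we show that solutions with compactly supported data converge, along the road, to a single travelling wave located at $c_*t-(k/\lambda_*)\ln t+x_\infty$. Here $c_*$ is the spreading speed and $\lambda_*$ the decay rate of the wave. The coefficient $k$ equals $3$ if $D<2d$, $2$ if $D=2d$, and $3/2$ if $D>2d$. Thus a road that leaves the speed unchanged may still hold the front back by an unbounded distance. At the threshold, the tail of the wave contains a non-integer power which depends on the exchange rates. The reaction term need not be concave.
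\end{abstract}

\section{The model}

Roads and rivers can carry a population much faster than the land around them. To measure this effect, Berestycki, Roquejoffre and Rossi \cite{BRR1} coupled a density $u$ on a line, the road, with a density $v$ in a half-plane, the field:
\begin{equation}\label{sys}
\begin{cases}
\partial_tu-D\partial_{xx}u=\nu v(x,0,t)-\mu u & x\in\R,\ t>0\\
\partial_tv-d\Delta v=f(v) & x\in\R,\ y>0,\ t>0\\
-d\partial_yv(x,0,t)=\mu u(x,t)-\nu v(x,0,t) & x\in\R,\ t>0.
\end{cases}
\end{equation}
The constants $D,d,\mu,\nu$ are positive. The function $f\in C^1([0,1])$ vanishes at $0$ and $1$, satisfies $0<f(s)\le f'(0)s$ in $(0,1)$, and has a locally Lipschitz extension which is negative in $(1,+\infty)$. Initial data are continuous, nonnegative, compactly supported and not identically zero.

The main theorem of \cite{BRR1} states that solutions spread along the road at a speed $c_*$. This speed equals $c_K:=2\sqrt{df'(0)}$ if $D\le 2d$, and is larger if $D>2d$. It is the least $c\ge c_K$ for which the inequalities
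\begin{equation}\label{disp}
d(\lambda^2+\beta^2)+f'(0)\le c\lambda,\qquad D\lambda^2-c\lambda\le\frac{\mu d\beta}{\nu+d\beta}
\end{equation}
have a solution with $\beta>-\nu/d$. For $c=c_*$ the solution is unique, and we call it $(\lambda_*,\beta_*)$. It equals $(c_K/2d,0)$ if $D\le2d$.

A speed locates the front up to an error $o(t)$. Our aim is to reduce this error to $o(1)$ and to identify the profile. We assume that
\begin{equation}\label{hyp}
|f'(s)-f'(0)|\le C|\ln s|^{-p}\quad\text{for }0<s<1/2,\quad\text{with some }p>2,
\end{equation}
which holds as soon as $f'$ is H\"older continuous at $0$. Set
$$
k:=\begin{cases}3&\text{if }D<2d\\ 2&\text{if }D=2d\\ 3/2&\text{if }D>2d,\end{cases}
\qquad
a:=\begin{cases}1&\text{if }D\ne2d\\[1mm] \displaystyle1+\frac2\pi\arctan\frac{\nu c_K}{\mu d}&\text{if }D=2d.\end{cases}
$$

\begin{theorem}\label{main}
Assume \eqref{hyp}. System \eqref{sys} has a travelling wave $(\Phi(x-c_*t),\Psi(x-c_*t,y))$ with the following properties.

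\medskip\noindent (i). Convergence. For each solution $(u,v)$ there is $x_\infty\in\R$ such that, with
$$x_*(t):=c_*t-\frac k{\lambda_*}\ln t+x_\infty,$$
we have, locally uniformly in $y\ge0$,
$$\lim_{t\to+\infty}\ \sup_{x\ge0}\Big(|u(x,t)-\Phi(x-x_*(t))|+|v(x,y,t)-\Psi(x-x_*(t),y)|\Big)=0.$$

\noindent (ii). The wave. The pair $(\Phi(z),\Psi(z,y))$ decreases strictly in $z$ from $(\nu/\mu,1)$ to $(0,0)$, and $z^{-a}e^{\lambda_*z}\Phi(z)$ has a finite positive limit as $z\to+\infty$. For $\theta\in(0,1)$, the level set $\{\Psi=\theta\}$ lies at bounded distance from the curve

\noindent$\bullet$ $\lambda_*z=\ln(1+y)$ if $D<2d$,

\noindent$\bullet$ $\lambda_*z=(a-1)\ln(1+y)$ if $D=2d$,

\noindent$\bullet$ $\lambda_*z=-\beta_*y+\ln(1+y)$ if $D>2d$.
\end{theorem}

The same holds for $x\le0$ by symmetry, with another constant $x_\infty$. Some condition like \eqref{hyp} is necessary: the result is false if one allows $p<2$.

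\begin{proposition}\label{sharp}
Suppose, instead of \eqref{hyp}, that $f(s)\le f'(0)s\,(1-\delta(1+|\ln s|)^{-p})$ in $(0,1)$, with $\delta>0$ and $0<p<2$. Then $\liminf_{t\to+\infty}u(c_*t-K\ln t,t)=0$ for every $K>0$.
\end{proposition}

The speed of \eqref{sys} has since been computed with transport and reaction on the road \cite{BRR2}, and in all directions \cite{BRR3,HL}. Travelling waves are studied in \cite{BRR4}, and convergence to a wave for ignition nonlinearities in a strip in \cite{DR}. To our knowledge, the position of the front in \eqref{sys} was known only up to $o(t)$. For the scalar KPP equation the delay was found by Bramson \cite{Br}: $k=3/2$ on the line, while $k=2$ in the plane \cite{G,RRR}. The critical role of $p=2$ in the scalar case is shown in \cite{BH}. Two works are closest to ours. Faye, Roquejoffre and Zhang \cite{FRZ} obtain the coefficient $3/2$, with an error $O(1)$, for a transport model whose structure resembles \eqref{sys}. J.~Berestycki, Graham, Kim and Mallein \cite{BGKM} prove uniqueness of the critical wave in a Dirichlet half-space and discover the logarithmic bending of its level sets, which reappears above for $D<2d$.

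Several ideas in the proof come from earlier work. We replace the nonlinearity by a Dirichlet condition, as in \cite{G,HNRR}, placed at a power-like distance from the front, as in \cite{NRR}. We compare a killed process with its Brownian limit by strong approximation, as Denisov and Wachtel \cite{DW} do for random walks in cones. Uniqueness of the limit uses the sliding method \cite{BN}. The three regimes are handled together by iterating a single estimate, Lemma \ref{step}, first towards large scales and then back towards the front.

\section{The moving frame}

We use three results of \cite{BRR1}. The Cauchy problem has a unique bounded solution (Proposition 3.1 there). The strong comparison principle holds (Proposition 3.2), so solutions are positive for $t>0$. Finally, every solution with a bounded, nonnegative, nonzero datum converges locally uniformly to $(\nu/\mu,1)$ (Theorem 4.1); we call this the invasion property.

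Rescaling $t$ and $(x,y)$, and replacing $u$ by $\mu u/\nu$, we reduce to $d=f'(0)=1$ and
$$\partial_tu-D\partial_{xx}u=\mu(v|_{y=0}-u),\qquad -\partial_yv|_{y=0}=\nu(u-v|_{y=0}).$$
The new $D,\mu,\nu$ are the former $D/d$, $\mu/f'(0)$, $\nu/\sqrt{df'(0)}$. Thus the threshold is $D=2$, and there $a=1+\frac2\pi\arctan\kappa$ with $\kappa:=2\nu/\mu$. We write $\lambda,\beta$ for $\lambda_*,\beta_*$. The letters $c,C$ denote positive constants.

Let $E:=\R\times([0,+\infty)\cup\{*\})$, where $y=*$ stands for the road. For $X=(z,y)\in E$, the value $*$ counts as $0$ in distances, inequalities and explicit formulas. Put $U(t,z,y):=v(z+c_*t,y,t)$ and $U(t,z,*):=u(z+c_*t,t)$. Define
$$\gamma:=\frac\mu{\mu+c_*\lambda-D\lambda^2},\qquad
\vp(y):=\begin{cases}1+\nu(1-\gamma)y&\text{if }D\le2\\ e^{-\beta y}&\text{if }D>2,\end{cases}$$
with the exception that $\vp(*):=\gamma$. We have $\gamma<1$ if $D<2$ and $\gamma=1$ if $D=2$. If $D>2$, equality holds in \eqref{disp} and $\gamma=1+\beta/\nu$. In all cases $e^{-\lambda z}\vp$ is a steady solution of the linearised system in the moving frame. Hence $w:=e^{\lambda z}U/\vp$ solves
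\begin{equation}\label{eqw}
\partial_tw=Lw-Gw,
\end{equation}
where $G:=1-f(U)/U\ge0$ in the field and $G:=0$ on the road. With $b:=c_*-2\lambda$ and $b_r:=c_*-2D\lambda$, the operator $L$ and its boundary condition are
$$
\begin{aligned}
&L\psi=\Delta\psi+b\,\partial_z\psi+2(\vp'/\vp)\,\partial_y\psi&&\text{in the field},\\
&L\psi=D\partial_{zz}\psi+b_r\partial_z\psi+(\mu/\gamma)\big(\psi(z,0)-\psi(z,*)\big)&&\text{on the road},\\
&\partial_y\psi(z,0)+\nu\gamma\big(\psi(z,*)-\psi(z,0)\big)=0.
\end{aligned}
$$
If $D\le2$, then $\lambda=1$ and $b=0$. If $D>2$, the two convex sets defined by \eqref{disp} are tangent at $(\lambda,\beta)$, so
$$(-b,2\beta)=-\vartheta\big(-b_r,-\mu\nu(\nu+\beta)^{-2}\big)\quad\text{for some }\vartheta>0.$$
Thus $\beta>0$. Eliminating $\vartheta$, and then taking the scalar product with $(\lambda,\beta)$, we find
\begin{equation}\label{tang}
\frac b{2\beta}+\frac{\nu\gamma^2}\mu b_r=0,\qquad
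\omega:=\lambda b-2\beta^2=\vartheta\Big(D\lambda^2+\frac{\mu\beta^2}{(\nu+\beta)^2}\Big)>0.
\end{equation}

The operator $L$ generates a Markov process $X_s=(Z_s,Y_s)$ on $E$, with semigroup $P_s$. Let $B,W$ be independent Brownian motions of variance $2s$. In the field,
$$dZ=b\,ds+dB,\qquad dY=2(\vp'/\vp)(Y)\,ds+dW+d\ell,$$
where $\ell$ is the local time that reflects $Y$ at $0$. The process moves to the road at rate $\nu\gamma\,d\ell$ and returns to $y=0$ at rate $\mu/\gamma$. On the road, $dZ=b_r\,ds+\sqrt D\,dB$.

If $\partial_t\psi=L\psi-V\psi$ with $V$ bounded, It\^o's formula shows that
\begin{equation}\label{FK}
s\mapsto\psi(t-s,X_s)\exp\Big(-\int_0^sV(t-s',X_{s'})\,ds'\Big)\quad\text{is a local martingale.}
\end{equation}
If moreover $V\ge0$ wherever $\psi>0$, then $\psi_+(t-s,X_s)$ is a local submartingale, and we call $\psi_+$ a {\em subsolution}. In particular $w$ is one, and
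\begin{equation}\label{apriori}
0<w(t,\cdot)\le P_tw(0,\cdot)\le C,\qquad w\le Ce^{\lambda z}/\vp .
\end{equation}

\section{The limiting diffusion}

At large scales $X_s$ behaves like the following process $\hat X_s$. We list with it a reference measure $m$ and the homogeneity $n$ of that measure.

\medskip
\noindent$\bullet$ If $D<2$: $\hat Z=z+B$, and $\hat Y$ is the independent Bessel process with generator $\partial_{yy}+(2/y)\partial_y$. Here $dm=y^2dz\,dy$ and $n=4$.

\noindent$\bullet$ If $D=2$: $\hat Y=y+W+\ell$ is reflected at $0$, and $\hat Z=z+B-\kappa\ell$. Here $dm=dz\,dy$ and $n=2$.

\noindent$\bullet$ If $D>2$: $\hat X=\hat Z$ is a Brownian motion on $\R$, with a diffusivity $\hat D>0$ given by Lemma \ref{coupling}. Here $dm=dz$ and $n=1$.
\medskip

In all cases $k=1+n/2$. If $D>2$, the process $Y$ has an invariant probability $\varpi$, proportional to $\vp^2dy+(\nu\gamma^2/\mu)\delta_*$. For a function $F$ on $E$, let $\Pi F(z):=\int F(z,y)\,\varpi(dy)$ if $D>2$, and let $\Pi F$ be the restriction of $F$ to the field if $D\le2$. We write $\|F\|$ for the supremum norm.

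Let $\hat Q_t$ be the semigroup of $\hat X$ killed on entering $\{z\le0\}$, and $q_t$ its kernel with respect to $m$. Put $a^*:=2-a$. If $D\ne2$, let $H=H^*:=z_+$. If $D=2$, let $H=H^*:=0$ for $z\le0$ and
$$H:=\mathrm{Im}\,(y+iz)^a,\qquad H^*:=\mathrm{Im}\,(y+iz)^{a^*}\qquad\text{for }z>0.$$

\begin{proposition}\label{limit}
The following hold, for some $A_0>0$.

\noindent (a) $\hat Q_tH=H$, and $\int H^*\hat Q_tF\,dm=\int H^*F\,dm$ for $F\ge0$.

\noindent (b) If $|X|\le2\sqrt t$, then $\hat Q_t1(X)\le Ct^{-a/2}H(X)$ and $\sup q_t(\cdot,X)\le Ct^{a/2-k}H^*(X)$.

\noindent (c) $q_t(X,X')=(A_0+o(1))\,t^{-k}H(X)H^*(X')$ as $(|X|+|X'|)/\sqrt t\to0$.
\end{proposition}

\pf Let $g_t$ be the Dirichlet heat kernel of the half-line. Then $q_t=g_{\hat Dt}(z,z')$ if $D>2$, and $q_t=g_t(z,z')g_t(y,y')/(yy')$ if $D<2$. The statements follow from the explicit formula for $g_t$. The case $D=2$ is proved in Appendix \ref{app}.\fin

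We write $O(\tau^{-\infty})$ for a quantity that is $O(\tau^{-N})$ for every $N$. An event is {\em overwhelming} if its complement has probability $O(\tau^{-\infty})$, uniformly in the starting points considered. Define the boxes
$$\B_\tau:=\begin{cases}\{|z|\le\sqrt\tau,\ y\le\sqrt\tau\}&\text{if }D\le2\\ \{|z|\le\sqrt\tau,\ y\le\tau^{1/10}\}&\text{if }D>2,\end{cases}\qquad \B^j_\tau:=\B_{\tau(\ln\tau)^j}.$$

\begin{lemma}\label{coupling}
Let $X=(z,y)\in E$, with $y\le\tau^{1/5}$ if $D>2$. The two processes started from $X$ can be coupled so that, on an overwhelming event, for all $s\le\tau$,
$$|X_s-\hat X_s|\le\tau^{1/3},\qquad|\hat X_s-\hat X_0|\le\sqrt\tau\ln\tau.$$
If $D>2$, only the $z$ components are compared; in addition $Y_s\le y+(\ln\tau)^2$ on this event, and the law of $Y_s$ is within $Ce^{Cy-cs}$ of $\varpi$ in total variation.
\end{lemma}

\pf The bound on $\hat X_s-\hat X_0$ is a Gaussian tail estimate. All bounds below hold on overwhelming events.

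{\it Case 1: $D=2$.} The process $X$ is obtained from $(z+B,\hat Y)$ by inserting independent sojourns on the road, at rate $\nu\,d\ell$. Their durations and maximal displacements have exponential moments, and their mean displacement is $b_r/\mu=-2/\mu$. Since $\ell_\tau\le\sqrt\tau\ln\tau$, the accumulated displacement stays within $\tau^{3/10}$ of $-\kappa\ell$, and the accumulated duration is at most $C\sqrt\tau\ln\tau$. Over such durations, $(z+B,\hat Y,\ell)$ moves by less than $\tau^{3/10}$.

{\it Case 2: $D<2$.} With the sojourns removed, $Y$ has drift $2/(Y+y_0)$, where $y_0:=1/\vp'(0)$. The process $(Y+y_0)^{-1}+\ell/y_0^2$ is a local martingale, so $\E\,\ell_\infty\le y_0$ from any starting point. By the Markov property $\ell_\infty$ has an exponential tail. Drive $\hat Y$ by the same $W$. Then $\delta:=Y+y_0-\hat Y$ satisfies $d\delta=-2\delta\,ds/((Y+y_0)\hat Y)+d\ell$, whence $0\le\delta\le y_0+\ell$. The sojourns are now reinserted as in Case 1; their total duration and displacement are bounded by a power of $\ln\tau$.

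{\it Case 3: $D>2$.} The drift of $Y$ is $-2\beta$. This gives the bound on $Y_s$, and shows that the hitting time of the road exceeds $s$ with probability at most $Ce^{Cy-cs}$. Two independent copies of $Y$ cannot cross without meeting, so they have met once both have visited the road. This gives the total variation bound.

Successive arrivals on the road cut the path into i.i.d.\ cycles, after an initial piece of duration and displacement $O(\tau^{1/5})$. The duration of a cycle and the oscillation of $Z$ during it have exponential moments. The mean displacement in a cycle is zero, since by \eqref{tang} the drift of $Z$ has zero average under $\varpi$. The Koml\'os--Major--Tusn\'ady theorem \cite{KMT} states that a centred random walk with exponential moments can be coupled with a Brownian motion of the same variance so that their distance during $N$ steps exceeds $C\ln N+r$ with probability at most $Ce^{-cr}$. We apply it to the displacements. The number of cycles completed at time $s\le\tau$ differs from a linear function of $s$ by $O(\sqrt\tau\ln\tau)$. The modulus of continuity of Brownian motion concludes the proof.\fin

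Using $p>2$, fix $\eta_0\in(0,1/10]$ with $p(1/2-\eta_0)\ge1+\eta_0$, and set
$$\eta:=\eta_0/5,\qquad h_\tau:=\tau^{1/2-\eta_0}.$$
Let $Q^h_t$ be the semigroup of $X_s$ killed on entering $\{z\le h\}$.

\begin{proposition}\label{approx}
For $\tau$ large, $|h|\le h_\tau$, $X\in\B^5_\tau$ and $F$ bounded and measurable,
$$|Q^h_\tau F(X)-\hat Q_\tau\Pi F(X)|\le C\tau^{-\eta}\|F\|.$$
\end{proposition}

\pf Take $\|F\|=1$ and $s:=\tau^{1-\eta_0}$, and use the coupling of Lemma \ref{coupling}.

\noindent Step 1. {\em The four events ``$Z>h$'' and ``$\hat Z>0$'', on $[0,\tau]$ and on $[0,\tau-s]$, coincide up to probability $O(\tau^{-\eta})$.}\\
Let $S$ be the first time at which $\hat Z\le2h_\tau$. If $S>\tau$, all four events occur. After time $S$, the increments of $\hat Z$ are bounded above by those of a Brownian motion. So, if $S\le\tau-2s$, then $\hat Z$ falls below $-2h_\tau$ before time $\tau-s$, except with probability $Ch_\tau/\sqrt s$; in that case none of the events occurs. If $\tau-2s<S\le\tau$, then $|\hat Z_\tau-2h_\tau|\le\sqrt s\ln\tau$, up to probability $O(\tau^{-\infty})$. This has probability at most $C\sqrt{s/\tau}\ln\tau$, because $\hat Z_\tau$ has density at most $C/\sqrt\tau$.

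Let $\hat P_s$ be the semigroup of $\hat X$ without killing. By Step 1 and the Markov property of each process at time $\tau-s$, it remains to prove the following.

\noindent Step 2. {\em $P_sF(X_{\tau-s})=\hat P_s\Pi F(\hat X_{\tau-s})+O(\tau^{-\eta})$, except with probability $O(\tau^{-\eta})$.}\\
Let $D\le2$. The density of $\hat Y_{\tau-s}$ is at most $C/\sqrt\tau$, so we may assume that $\hat Y_{\tau-s}\ge\tau^{1/2-\eta_0/4}$. From a height $y$ of at least half this size, neither process reaches the boundary within time $s$, on an overwhelming event. There, their laws have densities $\vp(Y_s)/\vp(y)$, and $\hat Y_s/y$ or $1$, with respect to planar Brownian motion. These densities are $1+O(\sqrt s\ln\tau/y)$. So both transition laws are within $O(\tau^{-\eta})$, in total variation, of Gaussians of variance $2s$ whose centres are at most $\tau^{1/3}$ apart. This proves the claim.

Let $D>2$. We may assume that $Y_{\tau-s}\le(\ln\tau)^2$. Since $\hat P_s\Pi F$ is $Cs^{-1/2}$-Lipschitz, it suffices to show that
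\begin{equation}\label{free}
P_sF(z,y)=\hat P_s\Pi F(z)+O(s^{-1/15})\qquad\text{for }y\le(\ln\tau)^2.
\end{equation}
Given the path of $Y$, the variable $Z_s$ is Gaussian with variance at least $2s$. Hence convolving $F$ in $z$ with a Gaussian of variance $s^{4/5}$ changes both sides by $O(s^{-1/5})$. We may therefore suppose that $F$ is $Cs^{-2/5}$-Lipschitz in $z$. With $s':=(\ln\tau)^3$, the mixing of $Y$ gives $P_{s'}F(z,y)=\Pi F(z)+O(s's^{-2/5})$ for $y\le(\ln\tau)^2$. Thus $P_sF=\E\,\Pi F(Z_{s-s'})+O(s's^{-2/5})$. Lemma \ref{coupling} at scale $s$ allows us to replace $Z_{s-s'}$ by $\hat Z_s$ with an error $O(s^{1/3-2/5})$, which is \eqref{free}.\fin

\bio The process $X_s$ follows, backwards in time, the ancestry of an individual at the leading edge. Above the threshold the ancestors stay close to the road, and below it they avoid the road. At the threshold they spend a time of order $\sqrt t$ on it. This is too little to change the speed, but enough to change the shape of the front.

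\section{The diffusive scale}

The next lemma is the basic estimate of the paper.

\begin{lemma}\label{step}
Fix $C_0$. Let $\tau$ be large and $X\in\B^5_\tau$. Let $\psi\ge0$ satisfy $\psi\le C_0e^{\lambda z}/\vp$ and $\psi\le\tau^{C_0}$ in $[t-\tau,t]\times\B^6_\tau$. Write $\psi(t-\tau,\cdot)\one_{\B^6_\tau}=F+\tilde F$ with $F,\tilde F\ge0$.

\noindent (a) If $\psi$ is a subsolution, then
$$\psi(t,X)\le\hat Q_\tau\Pi F(X)+C\tau^{-\eta}\|F\|+P_\tau\tilde F(X)+O(\tau^{-\infty}).$$
(b) If $\psi$ solves the nonlinear equation \eqref{eqw}, then
$$\psi(t,X)\ge\hat Q_\tau\Pi F(X)-C\tau^{-\eta}\|F\|.$$
\end{lemma}

\pf By Lemma \ref{coupling}, the process stays in $\B^6_\tau$ up to time $\tau$ on an overwhelming event. In this box $|\ln\vp|\le C\tau^{1/5}$, whereas $h_\tau\ge\tau^{2/5}$.

For (a), stop the process when it leaves the box or enters $\{z\le-h_\tau\}$, where $\psi=O(\tau^{-\infty})$. We obtain $\psi(t,X)\le Q_\tau^{-h_\tau}(F+\tilde F)(X)+O(\tau^{-\infty})$.

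For (b), keep in \eqref{FK} only the paths that stay in the box and in $\{z>h_\tau\}$. Along them $U=e^{-\lambda z}\vp\psi\le e^{-\lambda h_\tau/2}$, so \eqref{hyp} gives $\int_0^\tau G\le C\tau h_\tau^{-p}\le C\tau^{-\eta_0}$. Hence $\psi(t,X)\ge Q_\tau^{h_\tau}F(X)-C\tau^{-\eta}\|F\|$.

Proposition \ref{approx} concludes in both cases.\fin

\begin{proposition}\label{outer}
There are $A>0$ and $\e(t)\to0$ such that, for $t$ large,
$$|t^kw(t,\cdot)-AH|\le\e(t)H+t^{a/2-3\eta/4}\qquad\text{in }\B_{2t/\ln t}.$$
\end{proposition}

\pf Define
$$F_t:=w(t,\cdot)\one_{\B^4_t},\qquad N(t):=t^{k-a/2}\|F_t\|,\qquad M(t):=\int H^*\,\Pi F_t\,dm.$$

\noindent Step 1. {\em A recursion.}\\
Let $s(\ln s)^5\le t\le s(\ln s)^{11}$. By \eqref{apriori} and Lemma \ref{coupling}, $w(s,\cdot)=O(s^{-\infty})$ outside $\B^4_s$, except when $D>2$ and $y>s^{1/10}$. In that case the process started in $\B^4_t$ lies in $\{y>s^{1/10}\}$ at time $t-s$ with probability $O(s^{-\infty})$. So Lemma \ref{step}, with $\tau=t-s$ and $F=F_s$, yields
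\begin{equation}\label{rec0}
|w(t,\cdot)-\hat Q_{t-s}\Pi F_s|\le Ct^{-\eta}\|F_s\|+O(s^{-\infty})\qquad\text{in }\B^4_t.
\end{equation}
By Proposition \ref{limit}(b), $\hat Q_{t-s}\Pi F_s\le Ct^{a/2-k}M(s)$. By Proposition \ref{limit}(a), the integral of $H^*\hat Q_{t-s}\Pi F_s$ is $M(s)$. Gaussian tails show that the exterior of $\B^4_t$ contributes $O(s^{-\infty})$ to it. Finally, the integral of $H^*$ over $\B^4_t$ is at most $t^{k-a/2}$ times a power of $\ln t$, since $(n+a^*)/2=k-a/2$. Therefore
\begin{equation}\label{rec}
\begin{aligned}
N(t)&\le CM(s)+s^{-\eta/2}N(s)+O(s^{-\infty}),\\
|M(t)-M(s)|&\le s^{-\eta/2}N(s)+O(s^{-\infty}).
\end{aligned}
\end{equation}

\noindent Step 2. {\em $N$ is bounded and $M$ converges.}\\
Take $t_0$ large and $t_{j+1}:=t_j(\ln t_j)^5$. Then \eqref{rec} applies with $s=t_j$ and $t\in[t_{j+1},t_{j+2}]$. The numbers $S_j:=1+M(t_j)+t_j^{-\eta/4}N(t_j)$ satisfy $S_{j+1}\le(1+Ct_j^{-\eta/4})S_j$, so they are bounded. Returning to \eqref{rec}, we see that $N$ is bounded and that $M(t)$ has a limit $M_\infty\ge0$.

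\noindent Step 3. {\em $M_\infty>0$.}\\
Suppose that $M_\infty=0$. If $N(t)=O(t^{-\theta})$ with $\theta\ge0$, summing the second line of \eqref{rec} gives $M(t_j)=O(t_j^{-\theta-\eta/2})$. The first line then gives $N(t)=O(t^{-\theta-\eta/4})$. By induction, $N(t)=O(t^{-\infty})$.

On the other hand, let $K_t$ be the subset of $\B_{4t}$ where $z\ge\sqrt t$ and, if $D\le2$, also $y\ge\sqrt t$. By scaling, $\hat Q_t\Pi\one_{K_t}\ge2c>0$ on $K_{2t}$. Lemma \ref{step}(b), with $F$ a multiple of $\one_{K_t}$, shows that
$$\min_{K_{2t}}w(2t,\cdot)\ge c\min_{K_t}w(t,\cdot)$$
for $t$ large. Since $w>0$, this gives $N(t)\ge t^{-C}$ along a dyadic sequence, a contradiction.

\noindent Step 4. {\em Conclusion.}\\
For $t\in[t_{j+1},t_{j+2}]$ and $s=t_j$, the boxes $\B^4_s$ and $\B_{2t/\ln t}$ have size $o(\sqrt t)$. By Proposition \ref{limit}(c),
$$\hat Q_{t-s}\Pi F_s=(A_0M_\infty+o(1))\,t^{-k}H\qquad\text{in }\B_{2t/\ln t}.$$
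The result follows from \eqref{rec0} and Step 2, with $A:=A_0M_\infty$.\fin

\section{From the diffusive scale to the front}

For $T$ large, set
$$U^T(t,z,y):=U\Big(T+t,\,z-\frac k\lambda\ln T,\,y\Big).$$
This solves the same system as $U$. The associated solution of \eqref{eqw} is $w^T(t,z,y)=T^kw(T+t,z-\frac k\lambda\ln T,y)$, and it satisfies $w^T\le Ce^{\lambda z}/\vp$ with $C$ independent of $T$.

Given $A>0$, we say that a function $\psi$ on $\R\times E$ has {\em amplitude} $A$ if
\begin{equation}\label{amp}
\sup_{\R\times\B_\tau}|\psi-AH|\le C\tau^{a/2-\eta/5}\qquad\text{for all }\tau\ge1.
\end{equation}
Let $\mathcal E_A$ be the set of solutions $0\le U\le1$ of the system in the moving frame, defined for all $t\in\R$, such that $e^{\lambda z}U/\vp$ has amplitude $A$. Since $H$ is $C\tau^{(a-1)/2}$-Lipschitz in $\B_\tau$,
\begin{equation}\label{shift}
U\in\mathcal E_A\quad\Longrightarrow\quad U(t,z-h,y)\in\mathcal E_{Ae^{\lambda h}}.
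\end{equation}

\begin{proposition}\label{inner}
The family $(U^T)$ is relatively compact for locally uniform convergence as $T\to+\infty$. All its limits belong to $\mathcal E_A$, with $A$ given by Proposition \ref{outer}.
\end{proposition}

\pf Let $\tau_0:=T/\ln T$. Proposition \ref{outer} and the Lipschitz bound on $H$ show that
\begin{equation}\label{ind}
|w^T-AH|\le\e H+\sigma^{a/2-\eta/2}\qquad\text{in }I\times\B_\sigma,
\end{equation}
with $\sigma=\tau_0$, $I=[-\tau_0,\tau_0]$ and $\e=\e_T\to0$.

Suppose now that \eqref{ind} holds for some $\e\le1$, some interval $I$ and $\sigma=\tau(\ln\tau)^6$. Let $X\in\B_\tau$ and $[t-\tau,t]\subset I$. Apply Lemma \ref{step} with $\tilde F=0$, so that $\|F\|\le C\sigma^{a/2}$. The part of $H$ outside $\B_\sigma$ contributes $O(\tau^{-\infty})$ to $\hat Q_\tau H=H$. Using Proposition \ref{limit}(b), we get at $(t,X)$
$$
\begin{aligned}
|w^T-AH|&\le\e H+C\sigma^{a/2-\eta/2}\tau^{-a/2}H+C\tau^{-\eta}\sigma^{a/2}\\
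&\le(\e+\tau^{-\eta/4})H+\tau^{a/2-\eta/2},
\end{aligned}
$$
provided $\tau\ge\tau_*$, a constant independent of $T$. This is \eqref{ind} at scale $\tau$.

We iterate along $\tau_{i-1}=\tau_i(\ln\tau_i)^6$, as long as $\tau_i\ge\tau_*$. If $\tau_*$ is large, the increments of $\e$ up to step $i$ sum to at most $C\tau_i^{-\eta/4}\le1/2$, and the total loss of time is at most $\tau_0/2$. Given $\tau\in[1,\tau_0]$, use the smallest $\tau_i\ge\tau$. We obtain
$$|w^T-AH|\le\e_TH+C\tau^{a/2-\eta/5}\qquad\text{in }[-\tau_0/2,\tau_0/2]\times\B_\tau,$$
with $C$ independent of $T$ and $\tau$.

Compactness follows from local parabolic estimates, applied first on the road and then in the field. The limits are entire solutions satisfying \eqref{amp}. Finally, compare $U$ with the solution issued from a large constant. The invasion property gives
\begin{equation}\label{le1}
\limsup_{t\to+\infty}\ \sup_{z\in\R}U(t,z,y)\le1\qquad\text{locally uniformly in }y,
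\end{equation}
so the limits do not exceed $1$.\fin

\section{Convergence to a travelling wave}

We now show that $\mathcal E_A$ has only one element. The first tool is a Liouville-type result.

\begin{lemma}\label{liouville}
Let $\psi$ be a subsolution on $\R\times E$ with $0\le\psi\le e^{\lambda z}/\vp$. If $S(\tau):=\sup_{\R\times\B_\tau}\psi$ is $O(\tau^\theta)$ for some $\theta<a/2$, then $\psi\equiv0$.
\end{lemma}

\pf Let $\e:=2\eta/a$. In $\B_{\tau^{1-\e}}$ we have $\hat Q_\tau1\le C\tau^{-\eta}$, by Proposition \ref{limit}(b). So Lemma \ref{step}(a) gives
$$S(\tau^{1-\e})\le C\tau^{-\eta}S(\tau(\ln\tau)^6)+O(\tau^{-\infty}).$$
Hence $\theta$ may be replaced by any $\theta'$ with $a/2-\theta'<(a/2-\theta)/(1-\e)$. After finitely many steps the exponent is negative. As $S$ is nondecreasing, $S\equiv0$.\fin

Since $f'$ may exceed $f'(0)$, the difference of two solutions need not yield a subsolution. We therefore need estimates near the front that are uniform in $y$. Define $\Lambda$, the curve $z=\zeta(y)$ and the coordinate $\xi$ by
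$$\Lambda(y):=\begin{cases}(1+y)^{a-1}&\text{if }D\le2\\ 1+y&\text{if }D>2,\end{cases}\qquad e^{\lambda\zeta(y)}:=\vp(y)\Lambda(y),\qquad\xi:=z-\zeta(y).$$
Then $U=e^{-\lambda\xi}w/\Lambda$. Introduce also the weight
$$\Theta:=\begin{cases}(1+\xi_+)(1+y+\xi_+)^{a-1}&\text{if }D\le2\\ 1+y+\xi_+&\text{if }D>2.\end{cases}$$
It varies by a bounded factor on unit balls, and
\begin{equation}\label{Theta}
\Lambda\le\Theta\le(1+\xi_+)^2\Lambda,\qquad\Theta(z+h,y)\le(1+|h|)^2\,\Theta(z,y).
\end{equation}

\begin{lemma}\label{front}
(a) If $U\in\mathcal E_A$, then $w+|\partial_zw|\le C\Theta$. In particular $U\le Ce^{-\lambda\xi/2}$.

\noindent (b) Let $\psi\ge0$ have a positive amplitude and solve $\partial_t\psi=L\psi-V\psi$ on $\R\times E$, with $|V|\le C(1+\xi_+)^{-p}$. Then, for each $M>0$, $\psi\ge c_M\Theta$ in $\{\xi\ge-M\}$.

\noindent (c) If $U\in\mathcal E_A$, then $U\to1$ as $\xi\to-\infty$, uniformly in $t$ and $y$.
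\end{lemma}

\pf We prove (a) and (b) together. The bound on $\partial_zw$ follows from the bound on $w$ by local parabolic estimates. For $\xi\le0$ we have $w\le\Lambda\le\Theta$. For bounded $X$, (a) is clear. So is (b), by \eqref{FK}: with probability bounded below, the process reaches in unit time a fixed open set where $\psi\ge1$. Thus we take $\xi\ge-M$ and $|X|$ large. We write $\asymp$ for equality up to bounded factors, which may depend on $M$.

{\it Case 1: $D\le2$.} If $z\ge y/10$, then $w\asymp\psi\asymp|X|^a\asymp\Theta$ by \eqref{amp}. Otherwise $R:=y$ is large and $z<R/10$. Set
$$z_0:=\zeta(R)-M-1,\qquad\rho:=z-z_0,\qquad\mathcal R:=(z_0,R/2)\times(R/2,3R/2).$$
Then $\Theta(X)\asymp\rho R^{a-1}$. In $\mathcal R$, the coordinate $\xi$ differs from the distance to the left side by $O(1)$. Until it leaves $\mathcal R$, the process has a density $\asymp1$ with respect to planar Brownian motion. It therefore exits through the right side with probability at least $c\rho/R$, and through a side other than the left one with probability at most $C\rho/R$. We have $w\le C\Lambda\le CR^{a-1}$ on the left side, and $w\le CR^a$ on the others. Since $w$ is a subsolution, $w(t,X)\le C\rho R^{a-1}$.

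From distance $\rho'$ to the left side, the probability of exiting on the right is at most $C\rho'/R$. The Green function of the half-line is $\min(\rho,\rho')$. So, if $S$ is the exit time,
$$\E\Big[\int_0^S|V|\,ds\,;\ \text{exit on the right}\Big]\le C\int_0^{+\infty}\frac{\min(\rho,\rho')}{(1+\rho')^p}\,\frac{\rho'}R\,d\rho'\le\frac{C\rho}R,$$
because $p>2$. Conditionally on an exit on the right, $\int_0^S|V|$ thus has bounded mean. On that side $\psi\ge cR^a$. Now \eqref{FK} and Jensen's inequality give $\psi(t,X)\ge c\rho R^{a-1}$.

{\it Case 2: $D>2$.} Here $\Theta\asymp|X|$. On the road and on $\{y=0\}$, both claims follow from \eqref{amp}. For $y>0$, let $S$ be the hitting time of $\{y=0\}$. Until then, the process is a Brownian motion with drift $(b,-2\beta)$. By \eqref{amp}, $w$ grows at most polynomially in $X$, so optional stopping applies and
$$w(t,X)\le C\,\E(1+|Z_S|)\le C|X|.$$
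For small $\e$ and large $C$, with probability at least $1/2$ we have $|B_s|+|W_s|\le\e s+C$ for all $s$. On this event, $S\ge cy-C$ and $Y_s\le y+C$. Since $\lambda\xi=\lambda z+\beta y-\ln(1+y)$, we deduce from \eqref{tang} that
$$\lambda\xi(X_s)\ge\lambda\xi(X)+\omega s/2-C\qquad\text{for }s\le S.$$
Hence $\int_0^S|V|\le C$ and $Z_S=\xi(X_S)\ge c|X|$. Then \eqref{FK} gives $\psi(t,X)\ge c|X|$.

It remains to prove (c). By (a) and \eqref{hyp}, part (b) applies to $\psi=w$. So $U$ is bounded away from $0$ on each strip $\{|\xi|\le M\}$, at all times. A point with $\xi=-r$ was, in the original frame, on the curve $\{\xi=0\}$ at a time $r/c_*$ earlier. At that time the solution lay above a fixed bump near this point. For bounded $y$, we conclude by the invasion property. For large $y$, we use the same property for the scalar KPP equation \cite{AW}, in a large ball with Dirichlet conditions.\fin

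\begin{proposition}\label{unique}
If $U_1,U_2\in\mathcal E_A$ and $h>0$, then $U_2(t,z,y)<U_1(t,z-h,y)$ everywhere.
\end{proposition}

\pf Write $U_1^h:=U_1(t,z-h,y)$ and $w_1^h:=e^{\lambda h}w_1(t,z-h,y)$. The difference $w_1^h-w_2$ solves $\partial_t\psi=L\psi-V\psi$, where $V=0$ on the road and
$$V=1-\frac{f(U_1^h)-f(U_2)}{U_1^h-U_2}\qquad\text{in the field}$$
(with $V=0$ where $U_1^h=U_2$). By Lemma \ref{front}(a) and \eqref{hyp}, $|V|\le C_h(1+\xi_+)^{-p}$. Since $f'(1)\le0$, there is $\delta>0$ such that $f'\le1$ on $[1-\delta,1]$. By Lemma \ref{front}(c), there is $M$ such that $U_1\ge1-\delta$ in $\{\xi\le-M\}$. Let $J$ be the set of $h>0$ for which $U_2\le U_1^h$ everywhere.

\noindent Step 1. {\em If $h>0$ and $U_2\le U_1^h$ in $\{\xi\ge h-M\}$, then $h\in J$.}\\
Wherever $U_2>U_1^h$, both values lie in $[1-\delta,1]$, so $V\ge0$. Thus $(w_2-w_1^h)_+$ is a subsolution. By \eqref{amp} and \eqref{shift}, it is $O(\tau^{a/2-\eta/5})$ in $\R\times\B_\tau$. It vanishes by Lemma \ref{liouville}.

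\noindent Step 2. {\em $J$ contains all large $h$.}\\
In $\{\xi\ge h-M\}$, Lemma \ref{front} and \eqref{Theta} give
$$w_1^h\ge ce^{\lambda h}\Theta(z-h,y)\ge ce^{\lambda h}(1+h)^{-2}\Theta(z,y)\ge w_2$$
for $h$ large. Step 1 applies.

\noindent Step 3. {\em $J$ is open.}\\
Let $h\in J$. The function $w_1^h-w_2\ge0$ has amplitude $A(e^{\lambda h}-1)>0$. By Lemma \ref{front}(b), for each $M'>0$,
\begin{equation}\label{gap}
w_1^h-w_2\ge c_{M'}\Theta\qquad\text{in }\{\xi\ge-M'\}.
\end{equation}
By Lemma \ref{front}(a), $|w_1^{h'}-w_1^h|\le C|h'-h|\Theta$ for $h'$ near $h$. Taking $M'=M$, we see that Step 1 applies to all $h'$ close enough to $h$.

As $J$ is also closed in $(0,+\infty)$, it is the whole half-line. The strict inequality follows from \eqref{gap}.\fin

\noindent{\sc Proof of Theorem \ref{main}.}
By Proposition \ref{inner} and \eqref{shift}, no $\mathcal E_A$ is empty. Letting $h\to0$ in Proposition \ref{unique}, we see that $\mathcal E_A$ has exactly one element. This element does not depend on $t$, because $\mathcal E_A$ is invariant under time translations. Let $(\Phi,\Psi)$ be the element of $\mathcal E_1$. It is a travelling wave of speed $c_*$, strictly decreasing in $z$ by Proposition \ref{unique}. Its limits and level sets are given by Lemma \ref{front}(a) and (c). The behaviour of $\Phi$ at $+\infty$ follows from \eqref{amp}, since $H(z,0)=z^a\sin(a\pi/2)$. This proves (ii).

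By Proposition \ref{inner} and \eqref{shift}, $U^T$ converges locally uniformly to this wave translated by $x_\infty:=\lambda^{-1}\ln A$. This is (i) in the region where $x-x_*(t)$ is bounded. To extend it, let the initial datum be supported in $\{|x|\le R_0\}$. For $x_0\ge R_0$, compare the solution in $\{x>x_0\}$ with its reflection across $\{x=x_0\}$. The maximum principle shows that $u$ and $v$ are nonincreasing in $x$ for $x\ge R_0$. Together with \eqref{le1} and the limits of the wave at $\pm\infty$, this gives uniform convergence for $x\ge R_0$. The interval $[0,R_0]$ is covered by the invasion property. Returning to the original units only changes $x_\infty$ and multiplies $\Phi$ by $\nu/\mu$.\fin

\bio When $D<2d$, the front on the road lies $\lambda_*^{-1}\ln t+O(1)$ behind the front in a plane with no road. This is so even if $d<D<2d$, when individuals move faster on the road than in the field: the lack of reproduction there outweighs the gain in mobility. At $D=2d$ the two fronts remain at bounded distance from each other.

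\section{The role of the regularity assumption}

\noindent{\sc Proof of Proposition \ref{sharp}.}
Lemma \ref{coupling} and \eqref{apriori} do not use \eqref{hyp}. Suppose that $U(t,-K\ln t,*)\ge\theta>0$ for all large $t$. By parabolic estimates, $w(t,\cdot,*)\ge ct^{-\lambda K}$ on an interval of fixed length around $-K\ln t$.

Let $R:=\sqrt t(\ln t)^3$, $s\in[t/2,t]$ and $X\in\B^6_t$. Consider the interval above corresponding to time $s-R$. The process started at $X$ lies in it at time $R$ with probability at least $e^{-CR}$, as one sees by prescribing $O(R)$ steps of bounded length and of duration about $1$. Since $G$ is bounded, \eqref{FK} gives $U(s,X)\ge e^{-CR}$. The assumption on $f$ then yields $G\ge cR^{-p}$ in the field part of $[t/2,t]\times\B^6_t$.

Now start the process from $(-K\ln t,*)$ and run it for a time $t/2$. On an overwhelming event it stays in $\B^6_t$, and the construction in Lemma \ref{coupling} shows that it spends a time at least $ct$ in the field. By \eqref{FK} and $p<2$,
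$$w(t,-K\ln t,*)\le C\exp(-ctR^{-p})+O(t^{-\infty})=O(t^{-\infty}).$$
Hence $U(t,-K\ln t,*)\to0$, a contradiction.\fin

\section{Conclusion}

For every positive diffusivity on the road, the invasion along the road converges to a single travelling wave, and its position is determined up to $o(1)$. The coefficient of the logarithmic delay is $1+n/2$, where $n\in\{4,2,1\}$ is the effective dimension of the region explored by the ancestors of the leading edge. At the threshold, the exchange rates enter the exponents $a$ and $a^*$, but cancel from the delay because $a+a^*=2$.

We have not treated the borderline case $p=2$ in \eqref{hyp}, nor the correction to the front position in directions transverse to the road.

\appendix
\section{Oblique reflection in a quadrant}\label{app}

\noindent{\sc Proof of Proposition \ref{limit} for $D=2$.}
Let $\hat X^*$ be defined like $\hat X$, with $+\kappa\ell$ in place of $-\kappa\ell$. Reflected Brownian motion is reversible, and time reversal preserves its local time and changes the sign of the increments of $\hat Z$. So the two killed processes are in duality with respect to $dz\,dy$. Moreover $q_t\le C/t$, because $\hat Y_t$ has density at most $C/\sqrt t$ and $\hat Z_t$ is conditionally Gaussian.

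In Steps 1 and 2, $(\mathsf X,\mathsf H,\alpha)$ denotes either $(\hat X,H,a)$ or $(\hat X^*,H^*,a^*)$, and $S$ is the killing time. Homogeneous harmonic functions like $\mathsf H$ are classical for oblique reflection in a wedge; see \cite{VW}.

\noindent Step 1. {\em Martingales.}\\
Write $y+iz=re^{i\theta}$ with $0<\theta\le\pi/2$. Then
$$\partial_z\mathsf H=\alpha r^{\alpha-1}\cos((\alpha-1)\theta),\qquad\partial_y\mathsf H=\alpha r^{\alpha-1}\sin((\alpha-1)\theta).$$
Since $0<\alpha<2$, we have $\mathsf H\asymp zr^{\alpha-1}$, $0\le\partial_z\mathsf H\le C\mathsf H/z$ and $|\partial_y\mathsf H|\le C\mathsf H/r$. By the choice of $a$, on $\{y=0\}$ we have $(\partial_y-\kappa\partial_z)H=0$ and $(\partial_y+\kappa\partial_z)H^*=0$. Apply It\^o's formula up to the hitting time of $\{z=\e\}$ and let $\e\to0$. This shows that $\mathsf H(\mathsf X_{t\wedge S})$ is a martingale, which is (a).

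The function $\Gamma:=(z-\kappa y)^2+y^2\asymp r^2$ satisfies $(\partial_y\mp\kappa\partial_z)\Gamma\le0$ on $\{y=0\}$, for both signs. Also $\partial_z\Gamma\le2z$ and $|\partial_y\Gamma|\le Cr$, so $\Delta(\mathsf H\Gamma)\le C\mathsf H$. The same use of It\^o's formula gives
\begin{equation}\label{mom}
\E_X\big[\mathsf H(\mathsf X_t)|\mathsf X_t|^2;\,S>t\big]\le C\mathsf H(X)(|X|^2+t).
\end{equation}

\noindent Step 2. {\em Survival.} We claim that
\begin{equation}\label{surv}
\Sigma(t,X):=\mathbb P_X(S>t)\le Ct^{-\alpha/2}\mathsf H(X)\big(1+|X|/\sqrt t\big).
\end{equation}
Started at the corner, the process without killing enters $\{z<0\}$ immediately, by scaling and Blumenthal's zero-one law. Its paths depend in a Lipschitz way on the starting point. So there is $\e>0$ such that $\Sigma(t,X)\le1/8$ for $|X|\le\e\sqrt t$.

If $|X|\ge\e\sqrt t$, then $\Sigma(t,X)\le Cz/\sqrt t$. This is trivial if $z\ge y$. If $y>z$, the $z$ component is a Brownian motion up to the independent time $S_0$ at which $\hat Y$ vanishes. Hence
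$$\Sigma(t,X)\le Cz\,\E(t\wedge S_0)^{-1/2}\le Cz(t^{-1/2}+y^{-1})\le Cz/\sqrt t.$$
Since $\mathsf H\asymp zr^{\alpha-1}$, this proves \eqref{surv} for $|X|\ge\e\sqrt t$. For arbitrary $X$, the Markov property, \eqref{mom} and the Cauchy--Schwarz inequality now yield
$$\Sigma(2t,X)\le\tfrac18\Sigma(t,X)+Ct^{-\alpha/2}\mathsf H(X)\big(1+|X|/\sqrt t\big).$$
Halving $t$ multiplies the last term by at most $2^{3/2}<8$. Iterating towards $t=0$ gives \eqref{surv}.

Statement (b) follows from \eqref{surv}, duality and $q_{t/2}\le C/t$. Splitting $[0,t]$ into three equal parts, we also obtain
\begin{equation}\label{three}
\varrho_t(X,X'):=\frac{q_t(X,X')}{H(X)H^*(X')}\le\frac C{t^2}\Big(1+\frac{|X|}{\sqrt t}\Big)\Big(1+\frac{|X'|}{\sqrt t}\Big).
\end{equation}

\noindent Step 3. {\em The limit at the corner.}\\
We use a coupling argument of Doeblin type. By (a), $\varrho_t$ is a Markov transition density with respect to $HH^*dz\,dy$. Call $\mathsf P_t^X$ the corresponding law. Let $\delta>0$. By \eqref{mom} and \eqref{three}, there is a compact set $K$ in the open quadrant such that $\mathsf P^X_t(\sqrt t\,K)\ge1-\delta$ whenever $|X|\le\sqrt t$. On $K\times K$, $\varrho_1$ is bounded away from $0$, because $q_1$ dominates the Dirichlet heat kernel of the quadrant.

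Take $|X|,|\tilde X|\le\sqrt t$, and let $\Delta_t$ be the mass of the positive part of $\mathsf P^X_t-\mathsf P^{\tilde X}_t$. It is nonincreasing in $t$. If $\Delta_t\ge2\delta$, the positive and negative parts each give mass at least $\delta$ to $\sqrt t\,K$. Their images after a further time $t$ then overlap, and by scaling $\Delta_{2t}\le\Delta_t-c_\delta$ with $c_\delta>0$. So $\Delta_t$ falls below $2\delta$ after a number of doublings that depends only on $\delta$. By scaling again, $\mathsf P^X_1$ converges in total variation as $X\to0$. The same holds for the laws $\mathsf P_1^{*X'}$ of the dual process. Finally,
$$\varrho_3(X,X')=\iint\varrho_1\,d\mathsf P_1^X\,d\mathsf P_1^{*X'}.$$
By \eqref{mom} and \eqref{three}, the integrand is uniformly integrable. Hence $\varrho_3(X,X')$ has a limit as $X,X'\to0$, which is positive by the lower bound on $K\times K$. Since $\varrho_{R^2t}(RX,RX')=R^{-4}\varrho_t(X,X')$, this proves (c).\fin

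\end{document}
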